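\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Eventual smoothness for the three-dimensional Hall-MHD system]{Eventual smoothness and decay of Leray-Hopf weak solutions for the three-dimensional Hall-MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
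We prove that every Leray-Hopf weak solution of the three-dimensional viscous and resistive Hall-MHD system is smooth after an explicit time, which depends only on the initial energy and the coefficients. Jung and Shin proved eventual smoothness in two dimensions and left this case open. The proof is an energy estimate with a bounded Fourier weight whose cutoff frequency reaches infinity in finite time. It applies to much weaker dissipation, and in particular gives eventual smoothness for the fractional Navier-Stokes equations of every positive order. We also obtain separate, sharp decay rates for the velocity and the magnetic field of three-dimensional weak solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the large-time regularity of finite-energy solutions to the Hall-magnetohydrodynamics (Hall-MHD) system
\begin{subequations}\label{HMHD}
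\begin{align}
&\pa_t u+(u\cdot\nabla)u+\nabla p-\nu\Delta u=(\nabla\times B)\times B,\\
&\pa_t B-\nabla\times(u\times B)-\eta\Delta B+h\nabla\times((\nabla\times B)\times B)=0,\\
&\dv u=\dv B=0 .
\end{align}
\end{subequations}
The velocity $u$ and the magnetic field $B$ map $[0,\infty)\times\R^d$ to $\R^3$, and $p$ is the pressure. The constants $\nu,\eta>0$ are the viscosity and the resistivity, and $h\ge0$ is the Hall coefficient, often normalized to $1$. Our main interest is in $d=3$. When $d=2$, we read $\nabla$ as $(\pa_1,\pa_2,0)$. We write $U=(u,B)$, and $L^2_\sigma$ denotes the divergence-free fields in $L^2$.

Global weak solutions were constructed in \cite{ADFL,CDL}, and global strong solutions for small data in \cite{CDL,CL,DT}. We work in the same class of weak solutions as Jung and Shin \cite{JS}.

\begin{definition}\label{def:LH}\upshape
Given $U_0=(u_0,B_0)\in L^2_\sigma(\R^d)$, we say that $U$ is a Leray-Hopf weak solution of \eqref{HMHD} if
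\begin{enumerate}
\item $U$ is a divergence-free distributional solution on $[0,\infty)\times\R^d$ with initial value $U_0$;
\item the energy $\cE(t):=\|U(t)\|_{L^2}^2$ is bounded, and $\cD(t):=\nu\|\nabla u(t)\|_{L^2}^2+\eta\|\nabla B(t)\|_{L^2}^2$ is integrable on $(0,\infty)$;
\item for $s=0$ and for almost every $s>0$,
\begin{equation}\label{energy}
\cE(t)+2\int_s^t\cD(s')\,ds'\le\cE(s)\qquad\text{for all }t\ge s.
\end{equation}
\end{enumerate}
\end{definition}

We always take the representative that is weakly continuous in $L^2$. We set $\cE_0:=\|U_0\|_{L^2}^2$ and assume $\cE_0>0$. We call $U$ \emph{smooth on $[T,\infty)$} if $U\in C^\infty([T,\infty);H^k(\R^d))$ for every $k$.

We also consider \emph{Friedrichs solutions}, meaning weak limits of the approximations obtained by a sharp frequency cutoff (Appendix \ref{sec:app}). They exist for every $U_0\in L^2_\sigma(\R^3)$ and satisfy (1), (2), and \eqref{energy} with $s=0$. We do not know whether they satisfy \eqref{energy} for almost every $s$. The usual argument localizes the energy in space, and the Hall term obstructs this in $\R^3$ (cf.\ \cite{CW}). We therefore prove the results on \eqref{HMHD} for both classes.

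For the Navier-Stokes equations, Leray \cite{Leray} showed that weak solutions satisfying the strong energy inequality are smooth after a time $C\cE_0^2\nu^{-5}$. Jung and Shin \cite[Theorem 1.1]{JS} proved eventual smoothness for \eqref{HMHD} when $d=2$. For $d=3$ they obtained, for each datum, one solution for which the combination $B+\nabla\times u$ eventually lies in $L^2$, and in $H^2$ if $\nu=\eta$ \cite[Theorem 1.2]{JS}. They left open whether three-dimensional weak solutions are eventually smooth. We answer this question affirmatively. Our results are the following:
\begin{enumerate}
\item eventual smoothness in three dimensions, with an explicit time;
\item eventual smoothness for general dissipation;
\item decoupled decay rates for three-dimensional weak solutions.
\end{enumerate}

\subsection{Eventual smoothness in three dimensions}
The main theorem needs no smallness, no regularity of the data beyond $L^2$, and no relation between $\nu$ and $\eta$.

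\begin{theorem}\label{thm:main}\upshape
There is an absolute constant $C_0$ with the following property. Let $d=3$, $U_0\in L^2_\sigma(\R^3)$, $\mu:=\min\{\nu,\eta\}$, and
\begin{equation}\label{T0}
T_0:=C_0\left[\frac{\cE_0^2}{\mu^5}+\frac1\mu\left(\frac{h^2\cE_0}{\eta^2}\right)^{2/3}\right].
\end{equation}
Then every Leray-Hopf weak solution and every Friedrichs solution of \eqref{HMHD} with data $U_0$ is smooth on $[T_0,\infty)$. Moreover, for every integer $k\ge0$,
\begin{equation}\label{smoothing}
\|\nabla^ku(t)\|_{L^2}^2+\|\nabla^kB(t)\|_{L^2}^2\le C_k\,\cE_0\,(\mu t)^{-k}\qquad\text{for all }t\ge T_0,
\end{equation}
where $C_k$ depends only on $k$.
\end{theorem}

In particular, $B+\nabla\times u$ eventually lies in every $H^k$, for all of these solutions and all $\nu,\eta$.

The classical argument finds a time at which a critical norm is small and then invokes weak-strong uniqueness. As explained in \cite{JS}, it fails here because the critical space for the Hall term is $\dot H^{3/2}$, while the energy controls only $\dot H^1$. We gain regularity one frequency range at a time instead. Suppose that the modes below a frequency $\Lambda$ are small in a subcritical norm. Then the nonlinearity cannot move energy across $\Lambda$ faster than dissipation removes it, however rough the higher modes are. After a time of order $(\mu\Lambda^2)^{-1}$, the modes below $2\Lambda$ are small as well, and these times are summable over dyadic $\Lambda$. We implement this with a weight that grows like a power of $|\xi|$ up to $|\xi|=\Lambda(t)$ and is \emph{constant} beyond it. The constant part is handled by \eqref{energy}, and the remainder gives a legitimate test function for a weak solution.

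Several ingredients have precedents. A regularization scale that vanishes in finite time was used by Kiselev \cite{Kis} for supercritical active scalars, through a maximum principle; see also Silvestre \cite{Sil}. Our weight has the shape used in the $I$-method \cite{CKSTT}. Time-dependent Fourier weights and cutoffs appear in \cite{FT,Sch,ChS}, and the cancellation in the Hall term is the one used in \cite{CDL,CWW}.

\subsection{Eventual smoothness for general dissipation}
Replace $-\nu\Delta$ and $-\eta\Delta$ by Fourier multipliers:
\begin{equation}\label{gHMHD}
\begin{aligned}
&\pa_t u+(u\cdot\nabla)u+\nabla p+a(|D|)u=(\nabla\times B)\times B,\\
&\pa_t B-\nabla\times(u\times B)+b(|D|)B+h\nabla\times((\nabla\times B)\times B)=0,\qquad \dv u=\dv B=0.
\end{aligned}
\end{equation}
We assume that $a,b:[0,\infty)\to[0,\infty)$ are continuous, nondecreasing, positive on $(0,\infty)$, and of at most polynomial growth. We also assume that
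\begin{equation}\label{Osgood}
\int_1^\infty\frac{dr}{r\,\ell(r)}<\infty,\qquad\text{where }\ell:=\min\{a,b\}.
\end{equation}
Definition \ref{def:LH} is used with $\cD:=\int\big(a(|\xi|)|\wh u|^2+b(|\xi|)|\wh B|^2\big)\,d\xi$.

\begin{theorem}\label{thm:general}\upshape
Let $d\in\{2,3\}$, assume \eqref{Osgood}, and let $U$ be a Leray-Hopf weak solution of \eqref{gHMHD}.
\begin{enumerate}
\item If $h=0$, or if $b(r)/r\to\infty$ as $r\to\infty$, then $U$ is smooth on $[T_0,\infty)$ for some $T_0<\infty$.
\item If only $\liminf_{r\to\infty}b(r)/r>0$, then for each $k$ there is a time $T^{(k)}$ such that $U\in C([T^{(k)},\infty);H^k)$.
\item In case (1), suppose that $a(r)=\nu r^{2\alpha}$ and $b(r)=\eta r^{2\beta}$ with $0<\alpha,\beta<\frac{d+2}4$. Then one can take $T_0=C(\alpha,\beta)/\ell(\kappa_0)$, where
\[
\kappa_0:=\min\Big\{\Big(\frac{\nu^2}{\cE_0}\Big)^{\frac1{d+2-4\alpha}},\ \Big(\frac{\eta^2}{\cE_0}\Big)^{\frac1{d+2-4\beta}},\ \Big(\frac{\eta^2}{h^2\cE_0}\Big)^{\frac1{d+4-4\beta}}\Big\}.
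\]
The last entry is omitted if $h=0$.
\end{enumerate}
\end{theorem}

Thus fractional Hall-MHD is eventually smooth for all $\alpha>0$ and $\beta>\frac12$. Condition \eqref{Osgood} is sharp on the logarithmic scale. Indeed, for $d=2$, $b(r)=\eta r^2$ and $a(r)=\log^q(1+r)$, all Leray-Hopf weak solutions are eventually smooth \emph{if and only if} $q>1$ (Remark \ref{rem:log}).

Taking $B\equiv0$, $h=0$ and $b=a$, we find that every Leray-Hopf solution of the three-dimensional Navier-Stokes equations with dissipation $\nu(-\Delta)^\alpha$, $0<\alpha<\frac54$, is smooth after the time
\[
C(\alpha)\,\nu^{-1}\big(\cE_0/\nu^2\big)^{\frac{2\alpha}{5-4\alpha}} .
\]
Jiu and Wang \cite{JW} had carried Leray's argument down to the exponent $\frac56$. Colombo and Haffter \cite{CH} reached $\alpha>\frac34$ using the partial regularity of suitable weak solutions. To our knowledge the range $\alpha\le\frac34$ is new.

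\subsection{Decoupled decay rates}
Decay for \eqref{HMHD} was studied by Chae and Schonbek \cite{CS} and Weng \cite{Weng}. In three dimensions, \cite[Theorem 1.4]{JS} gives separate rates for $u$ and $B$, assuming that the solution is global and strong. We remove that assumption. Following Wiegner \cite{Wie}, we state the hypotheses in terms of the heat flows $u_L(t):=e^{\nu t\Delta}u_0$ and $B_L(t):=e^{\eta t\Delta}B_0$. Set
\[
\Phi_\lambda(t):=\begin{cases}(1+t)^{-\frac14-\lambda},&0\le\lambda<1,\\ (1+t)^{-\frac54}\log(e+t),&\lambda=1,\\ (1+t)^{-\frac54},&\lambda>1.\end{cases}
\]

\begin{theorem}\label{thm:decay}\upshape
Let $U$ and $T_0$ be as in Theorem \ref{thm:main}. Suppose that, for some $\gamma_1,\gamma_2\in[0,\frac54]$,
\[
\|u_L(t)\|_{L^2}\le C(1+t)^{-\gamma_1},\qquad \|B_L(t)\|_{L^2}\le C(1+t)^{-\gamma_2}.
\]
Then the following hold, with constants that may depend on the solution.
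\begin{enumerate}
\item For $k\ge0$ and $t\ge T_0$, we have $\|\nabla^kB(t)\|_{L^2}\le C_k(1+t)^{-\frac k2-\gamma_2}$. If $\gamma_2<\frac54$, then also $\|(B-B_L)(t)\|_{L^2}=o(t^{-\gamma_2})$.
\item For $k\ge0$ and $t\ge T_0$, we have $\|\nabla^ku(t)\|_{L^2}\le C_k(1+t)^{-\frac k2}\big((1+t)^{-\gamma_1}+\Phi_{2\gamma_2}(t)\big)$.
\item For each $\gamma_2\in(0,\frac12]$ there are data satisfying the hypotheses, with $u_0=0$, such that $\|u(t)\|_{L^2}\ge c\,\Phi_{2\gamma_2}(t)$ for all large $t$.
\end{enumerate}
\end{theorem}

The value $\gamma_i=0$ imposes no condition. The hypothesis of \cite{JS} is that $|\xi|^{\sigma_1}\wh u_0$ and $|\xi|^{\sigma_2}\wh B_0$ are bounded on $|\xi|\le1$, and it implies ours with $\gamma_i=\frac34-\frac{\sigma_i}2$. So the rates of \cite[Theorem 1.4]{JS} hold for weak solutions. At $(\sigma_1,\sigma_2)=(-1,\frac12)$ we obtain $\|u\|_{L^2}^2\le Ct^{-5/2}\log^2t$ in place of the bound $Ct^{-2}\log^2t$ stated there. By part (3), the logarithm is necessary.

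\begin{remark}\upshape
We comment on optimality and on what is not proved here.
\begin{enumerate}
\item For fixed $\nu/\eta$, both powers of $\cE_0$ in \eqref{T0} are dictated by scaling. The first term is Leray's. The second corresponds to the electron MHD scaling $B(\lambda x,\lambda^2t)$, which multiplies energy by $\lambda^{-3}$ and time by $\lambda^{-2}$. If either of these two limiting models has a Leray-Hopf solution that is singular at a positive time, then the corresponding power is optimal for that model.
\item We do not decide whether solutions of \eqref{HMHD} can be singular in $(0,T_0)$, for $d=3$ or for $d=2$. For weak dissipation a waiting time is needed, at least in the periodic setting. Theorem \ref{thm:general} also holds on $\mathbb T^d$ (Remark \ref{rem:torus}), and for $\alpha<\frac13$ De Rosa \cite{DR} constructed Leray-Hopf solutions on $\mathbb T^3$ that violate the energy equality throughout an initial time interval.
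\item The threshold $\beta=\frac12$ agrees with the one in the local theory \cite{CWW,JO}. We do not prove that it is necessary for eventual smoothness.
\end{enumerate}
\end{remark}

\textbf{Structure of the paper.} Section \ref{sec:main} contains the weighted energy inequality, a regularity criterion, and the proof of Theorem \ref{thm:main}. Theorems \ref{thm:general} and \ref{thm:decay} are proved in Sections \ref{sec:general} and \ref{sec:decay}. Appendix \ref{sec:app} collects the standard facts on weak solutions that we use.

\section{Eventual smoothness in three dimensions}\label{sec:main}

Theorem \ref{thm:main} follows from two propositions, which we state for the general system \eqref{gHMHD} with $d\in\{2,3\}$. In both, $U$ is either a Leray-Hopf weak solution or one of the Friedrichs approximations $U^N$. We use the unitary Fourier transform and identify radial functions with functions of $|\xi|$.

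For $\kappa>0$ and an integer $n\ge3$, define
\[
\theta(\kappa):=\frac1{\ell(\kappa/2)}+h\sup_{r\ge\kappa/2}\frac r{b(r)},\qquad \tau_n(\kappa):=2n\int_\kappa^\infty\frac{dr}{r\,\ell(r)} .
\]
The second term of $\theta$ is omitted if $h=0$. We assume that $\theta(\kappa)<\infty$, as is the case in all our theorems. Given $t_0\ge0$, let $\Lambda$ be the solution of
\begin{equation}\label{Lambda}
\Lambda'=\frac{\Lambda\,\ell(\Lambda)}{2n},\qquad\Lambda(t_0)=\kappa .
\end{equation}
It is increasing and tends to infinity as $t\uparrow t_0+\tau_n(\kappa)$. The weight is
\[
m(t,r):=\begin{cases}1,&r\le\kappa,\\ (r/\kappa)^n,&\kappa\le r\le\Lambda(t),\\ (\Lambda(t)/\kappa)^n,&r\ge\Lambda(t),\end{cases}
\]
and we set
\[
Y(t):=\int_{\R^d}(m^2-1)|\wh U(t,\xi)|^2\,d\xi,\qquad G(t):=\int_{|\xi|\le\Lambda(t)}|\xi|\,|\wh U(t,\xi)|\,d\xi .
\]
Both are finite for $t<t_0+\tau_n(\kappa)$, and $Y(t_0)=0$.

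\begin{proposition}\label{prop:weighted}
There is a constant $K_n$, depending only on $n$, such that the following holds. If $t_0\le t<t_0+\tau_n(\kappa)$ and $K_n\theta(\kappa)G\le1$ on $[t_0,t)$, then
\[
Y(t)\le2\int_{t_0}^t\cD(s)\,ds .
\]
\end{proposition}

For the second proposition, let $A(t):=\int_{\R^d}|\xi||\wh U(t,\xi)|\,d\xi\in[0,\infty]$. For a compact interval $I\subset[0,\infty)$, let
\begin{equation}\label{eps}
\varepsilon(I,\kappa):=\sup_{t\in I}\int_{|\xi|\le2\kappa}\frac{|\xi|^2}{4\kappa^2}|\wh U(t,\xi)|^2\,d\xi+2\int_I\cD(s)\,ds .
\end{equation}
By \eqref{energy} with $s=0$, we always have $\varepsilon(I,\kappa)\le2\cE_0$.

\begin{proposition}\label{prop:criterion}
There are constants $c_n>0$, depending only on $n$, and an absolute constant $C_*$ with the following property. Let $t_1\ge\tau_n(\kappa)$ and $I=[t_1-\tau_n(\kappa),t_1]$. Assume that one of the conditions
\[
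\mathrm{(i)}\quad\theta(\kappa)\,\kappa^{1+\frac d2}\,\varepsilon(I,\kappa)^{\frac12}\le c_n,\qquad\qquad\mathrm{(ii)}\quad\theta(\kappa)\sup_{I}A\le c_n
\]
holds. Then
\[
\|\nabla^nU(t_1)\|_{L^2}^2\le(2\kappa)^{2n}\varepsilon(I,\kappa),\qquad A(t_1)\le2C_*\kappa^{1+\frac d2}\varepsilon(I,\kappa)^{\frac12}.
\]
\end{proposition}

Condition (i) involves only quantities controlled by the energy, and it produces the first gain of regularity. Condition (ii) then gives derivatives of all orders with no further smallness.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $a(r)=\nu r^2$ and $b(r)=\eta r^2$, so
\[
\theta(\kappa)=\frac4{\mu\kappa^2}+\frac{2h}{\eta\kappa},\qquad\tau_n(\kappa)=\frac n{\mu\kappa^2}.
\]
Let $U$ be a Leray-Hopf weak solution or an approximation $U^N$. Fix $t\ge T_0$ and put $\kappa:=(6/(\mu t))^{1/2}$, so that $\tau_3(\kappa)=t/2$. Then
\[
\theta(\kappa)\kappa^{\frac52}(2\cE_0)^{\frac12}\le C\Big(\frac{\cE_0^2}{\mu^5t}\Big)^{\frac14}+C\Big(\frac{(h^2\cE_0/\eta^2)^{2/3}}{\mu t}\Big)^{\frac34}\le C\big(C_0^{-\frac14}+C_0^{-\frac34}\big)\le c_3
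\]
if $C_0$ is large enough. Hence condition (i) holds with $n=3$ for every $t_1\in[t/2,t]$, and therefore
\[
\theta(\kappa)\sup_{[t/2,t]}A\le2C_*c_3 .
\]
Given $n\ge3$, let $L:=\max\{\sqrt{n/3},\,2C_*c_3/c_n\}\ge1$. Then $\theta(L\kappa)\le\theta(\kappa)/L$ and $\tau_n(L\kappa)\le t/2$. Thus condition (ii) holds with $L\kappa$ in place of $\kappa$ and with $t_1=t$. We conclude that
\[
\|\nabla^nU(t)\|_{L^2}^2\le2\cE_0(2L\kappa)^{2n}=C_n\cE_0(\mu t)^{-n}.
\]
Interpolation with $\|U(t)\|_{L^2}^2\le\cE_0$ gives \eqref{smoothing} for $k<3$ as well. The bounds do not depend on $N$, so they pass to Friedrichs solutions by weak lower semicontinuity. Smoothness in time follows from the equation (Appendix \ref{sec:app}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:weighted}}
We write the system as $\pa_tU+\cL U+\cN(U)=0$, where $\cL U=(a(|D|)u,\,b(|D|)B)$ and
\begin{equation}\label{N}
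\cN(U)=\Big(\mathbb P\nabla\cdot(u\otimes u-B\otimes B),\ \ \nabla\cdot(u\otimes B-B\otimes u)+h\nabla\times\nabla\cdot(B\otimes B)\Big).
\end{equation}
Here $\mathbb P$ is the Leray projection and $(\nabla\cdot(f\otimes g))_i=\sum_j\pa_j(f_jg_i)$. Define
\[
W(t):=(\Lambda(t)/\kappa)^{2n}-1,\qquad\varphi(t,\xi):=(\Lambda(t)/\kappa)^{2n}-m(t,\xi)^2,
\]
\[
\cD_m(t):=\int_{\R^d}m^2\big(a|\wh u|^2+b|\wh B|^2\big)\,d\xi .
\]
Then $m^2-1=W-\varphi$, the function $\varphi$ is supported in $|\xi|\le\Lambda(t)$, and $W$ and $\varphi$ both vanish at $t_0$.

\medskip
\noindent$\bullet$ (\textbf{Step 1}: The weighted energy inequality) Multiply \eqref{energy} by $W'(s)\ge0$ and integrate over $s\in(t_0,t)$. By Fubini's theorem,
\begin{equation}\label{We}
W(t)\cE(t)+2\int_{t_0}^tW\cD\,ds\le\int_{t_0}^tW'\cE\,ds .
\end{equation}
On the time interval $[t_0,t]$, the multiplier $\varphi$ is Lipschitz in time and supported in a fixed ball. The restriction of $\wh U$ to this ball is Lipschitz in time with values in $L^2$ (Appendix \ref{sec:app}). Hence we have the exact identity
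\begin{equation}\label{low}
\int\varphi|\wh U|^2\,d\xi\,\Big|_{\text{time }t}=\int_{t_0}^t\Big[\int\pa_s\varphi\,|\wh U|^2\,d\xi-2\langle\cL U,\varphi(D)U\rangle-2\langle\cN(U),\varphi(D)U\rangle\Big]ds .
\end{equation}
This also holds for $U^N$, since the frequency cutoff leaves $\varphi(D)U^N$ unchanged. Subtracting \eqref{low} from \eqref{We} gives
\[
Y(t)+2\int_{t_0}^t(\cD_m-\cD)\,ds\le\int_{t_0}^t\!\int\pa_s(m^2)|\wh U|^2\,d\xi\,ds+2\int_{t_0}^t\langle\cN(U),\varphi(D)U\rangle\,ds .
\]
By \eqref{Lambda} and the monotonicity of $\ell$,
\[
\pa_s(m^2)=\ell(\Lambda)\,m^2\,\mathbf 1_{|\xi|>\Lambda}\le\ell(|\xi|)\,m^2 .
\]
So the first term on the right is at most $\int_{t_0}^t\cD_m\,ds$. This integral is finite because $m$ is bounded on $[t_0,t]$. It therefore suffices to prove that, at almost every time,
\begin{equation}\label{flux}
2|\langle\cN(U),\varphi(D)U\rangle|\le K_n\,\theta(\kappa)\,G\,\cD_m .
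\end{equation}
We fix a time at which $\cD<\infty$ and drop it from the notation.

\medskip
\noindent$\bullet$ (\textbf{Step 2}: Symmetrization) Let $\int_*$ denote $(2\pi)^{-d/2}$ times the integral over triples of frequencies with $\xi^1+\xi^2+\xi^3=0$. Products of complex vectors below are bilinear. For $f,g,v\in L^2_\sigma$, put
\[
T(f,g,v):=\langle\nabla\cdot(f\otimes g),\varphi(D)v\rangle=-i\int_*\varphi(\xi^1)\,\big(\xi^1\cdot\wh f(\xi^3)\big)\,\wh v(\xi^1)\cdot\wh g(\xi^2).
\]
The integral converges absolutely because $\varphi$ has compact support. Since $\dv f=0$, we have $\xi^2\cdot\wh f(\xi^3)=-\xi^1\cdot\wh f(\xi^3)$. Exchanging $\xi^1$ and $\xi^2$, we obtain
\begin{equation}\label{sym}
T(f,g,v)+T(f,v,g)=-i\int_*\big(\varphi(\xi^1)-\varphi(\xi^2)\big)\big(\xi^1\cdot\wh f(\xi^3)\big)\,\wh v(\xi^1)\cdot\wh g(\xi^2).
\end{equation}
For the same reason, $|\xi^1\cdot\wh f(\xi^3)|\le\min\{|\xi^1|,|\xi^2|\}\,|\wh f(\xi^3)|$. With $J=\nabla\times B$,
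\[
\langle\cN(U),\varphi(D)U\rangle=T(u,u,u)+T(u,B,B)-\big[T(B,B,u)+T(B,u,B)\big]+hH,
\]
where $H:=\langle\nabla\cdot(B\otimes B),\varphi(D)J\rangle$. Each of the first three terms is a constant multiple of an expression of the form \eqref{sym}.

If $h>0$, then $B\in H^{1/2}$, because $\theta(\kappa)$ and $\cD$ are finite. We claim that
\begin{equation}\label{Hall}
H=\int_*\varphi(\xi^1)\,\wh J(\xi^1)\cdot\big(\wh J(\xi^2)\times\wh B(\xi^3)\big)=\frac12\int_*\big(\varphi(\xi^1)-\varphi(\xi^2)\big)\,\wh J(\xi^1)\cdot\big(\wh J(\xi^2)\times\wh B(\xi^3)\big).
\end{equation}
For smooth $B$, the first equality follows from $\nabla\cdot(B\otimes B)=J\times B+\frac12\nabla|B|^2$ and $\dv J=0$. On the support of $\varphi(\xi^1)$ we have $|\xi^2|\le|\xi^2|^{1/2}(|\xi^3|+\Lambda)^{1/2}$. So the first integral converges absolutely and is continuous in $B\in H^{1/2}$, and the equality extends by density. The second equality is the antisymmetry of the triple product.

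Let $\rho_1\le\rho_2\le\rho_3$ be the numbers $|\xi^1|,|\xi^2|,|\xi^3|$ in increasing order, and set
\[
M:=\big|m(\xi^1)^2-m(\xi^2)^2\big|\,\min\{|\xi^1|,|\xi^2|\}.
\]
Since $\varphi+m^2$ is constant in $\xi$, \eqref{sym} and \eqref{Hall} give
\begin{equation}\label{triad}
|\langle\cN(U),\varphi(D)U\rangle|\le C\int_*M\prod_{j=1}^3|\wh U(\xi^j)|+Ch\int_*M\rho_3\prod_{j=1}^3|\wh B(\xi^j)| .
\end{equation}

\medskip
\noindent$\bullet$ (\textbf{Step 3}: The symbol estimate) We claim that
\begin{equation}\label{symbol}
M\le2^{n+1}n\;\rho_1\mathbf 1_{\rho_1\le\Lambda}\;m(\rho_2)\,m(\rho_3)\,\mathbf 1_{\rho_2\ge\kappa/2}.
\end{equation}
Write $r_j=|\xi^j|$, and assume by symmetry that $r_1\le r_2$. The triangle inequality gives $r_2-r_1\le r_3$ and $\rho_3\le2\rho_2$. If $M\ne0$, then $r_1<\Lambda$ and $r_2>\kappa$, so $\rho_1<\Lambda$ and $\rho_2>\kappa/2$. This accounts for the two indicator functions.

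Next, $m(r)$ is nondecreasing and $m(r)/r^n$ is nonincreasing. Therefore
\[
M\le m(r_2)^2\Big(1-\frac{r_1^{2n}}{r_2^{2n}}\Big)r_1\le2n\,m(r_2)^2\,\frac{(r_2-r_1)r_1}{r_2}\le2n\,m(\rho_3)^2\min\{r_1,r_3\}=2n\,\rho_1m(\rho_3)^2 .
\]
As $m(\rho_3)\le2^nm(\rho_2)$, this proves \eqref{symbol}.

We insert \eqref{symbol} into \eqref{triad}, and in the Hall integral we use $\rho_3\le\sqrt2\,\rho_2^{1/2}\rho_3^{1/2}$. The resulting integrands are symmetric in the three frequencies. So, at the cost of a factor $6$, we may assume that $|\xi^j|=\rho_j$. Young's inequality, with the lowest frequency in $L^1$ and the other two in $L^2$, yields
\[
|\langle\cN(U),\varphi(D)U\rangle|\le C_n\,G\int_{|\xi|\ge\kappa/2}m^2\big(|\wh U|^2+h|\xi||\wh B|^2\big)\,d\xi\le C_n\,G\,\theta(\kappa)\,\cD_m .
\]
This is \eqref{flux}, and the proof is complete. \qed

\subsection{Proof of Proposition \ref{prop:criterion}}
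Put $t_0=t_1-\tau_n(\kappa)$ and $\varepsilon=\varepsilon(I,\kappa)$. On the set $2\kappa<|\xi|\le\Lambda(t)$ we have
\begin{equation}\label{mlower}
m^2-1\ge\tfrac12(|\xi|/\kappa)^{2n}\ge\tfrac12(|\xi|/\kappa)^6 .
\end{equation}
Since $d\le3$, we also have $\int_{|\xi|>2\kappa}|\xi|^2(\kappa/|\xi|)^6\,d\xi=C\kappa^{d+2}$. Splitting $G$ at $|\xi|=2\kappa$ and applying the Cauchy-Schwarz inequality to each part, we obtain
\begin{equation}\label{GY}
G(t)\le C_*\kappa^{1+\frac d2}\big(\varepsilon^{\frac12}+Y(t)^{\frac12}\big),\qquad t_0\le t<t_1,
\end{equation}
with an absolute constant $C_*\ge1$. Set $c_n:=(4C_*K_n)^{-1}$.

We claim that $K_n\theta(\kappa)G\le1$ on $[t_0,t_1)$. Under (ii) this is immediate, since $G\le A$. Under (i), let $t_*\in[t_0,t_1]$ be the largest time such that the inequality holds on $[t_0,t_*)$, and suppose that $t_*<t_1$. Proposition \ref{prop:weighted} gives $Y(t_*)\le\varepsilon$. Then \eqref{GY} and (i) give
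\[
K_n\theta(\kappa)G(t_*)\le2C_*K_nc_n=\tfrac12 .
\]
The function $G$ involves only bounded frequencies, on which $\wh U$ is continuous in time with values in $L^2$. Hence $G$ is right-continuous at $t_*$, and the inequality persists slightly beyond $t_*$. This contradiction proves the claim.

By Proposition \ref{prop:weighted}, $Y\le2\int_I\cD\,ds\le\varepsilon$ on $[t_0,t_1)$. Fix $R>2\kappa$. For $t$ close to $t_1$ we have $\Lambda(t)\ge R$, so \eqref{mlower} and \eqref{GY} give
\[
\int_{2\kappa<|\xi|\le R}|\xi|^{2n}|\wh U(t)|^2\,d\xi\le4\kappa^{2n}\int_I\cD\,ds,\qquad\int_{|\xi|\le R}|\xi||\wh U(t)|\,d\xi\le2C_*\kappa^{1+\frac d2}\varepsilon^{\frac12}.
\]
Let $t\uparrow t_1$ and then $R\to\infty$. The second inequality gives the bound on $A(t_1)$. The first gives the bound on $\nabla^nU(t_1)$, once we add the contribution of $|\xi|\le2\kappa$, where $|\xi|^{2n}\le(2\kappa)^{2n}|\xi|^2/(4\kappa^2)$. \qed

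\section{Eventual smoothness for general dissipation}\label{sec:general}

For general symbols, the bound $\varepsilon\le2\cE_0$ may not give condition (i) for any $\kappa$. We use the following lemma instead.

\begin{lemma}\label{lem:eps}
Let $U$ be a Leray-Hopf weak solution of \eqref{gHMHD}. For fixed $\kappa,\tau>0$, we have $\varepsilon([t-\tau,t],\kappa)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The second term of \eqref{eps} tends to zero because $\cD$ is integrable. Let $g(t)$ be the integral over $|\xi|\le2\kappa$ in \eqref{eps}. It is Lipschitz on $[0,\infty)$, with some constant $L$ (Appendix \ref{sec:app}). For any $\delta>0$, splitting at $|\xi|=\delta$ gives $g\le\delta^2\cE_0/(4\kappa^2)+\cD/\ell(\delta)$. Averaging over $[t,t+\delta]$, we get
\[
g(t)\le L\delta+\frac{\delta^2\cE_0}{4\kappa^2}+\frac1{\delta\,\ell(\delta)}\int_t^{t+\delta}\cD\,ds .
\]
Now let $t\to\infty$ and then $\delta\to0$.
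\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In all cases $\theta(\kappa)<\infty$ for every $\kappa>0$. Fix $n\ge3$ and take $\kappa=1$. By Lemma \ref{lem:eps}, condition (i) of Proposition \ref{prop:criterion} holds for all large $t_1$. Hence $U$ is eventually bounded in $H^n$, and so it is eventually continuous with values in $H^{n-1}$ (Appendix \ref{sec:app}). This proves (2).

The case $n=3$ also gives a time $T$ such that
\begin{equation}\label{Abound}
\sup_{t\ge T}A(t)<\infty .
\end{equation}
Since $\ell$ is monotone, \eqref{Osgood} implies that $\ell(r)\to\infty$. Under the hypothesis of (1), it follows that $\theta(\kappa)\to0$ as $\kappa\to\infty$. Moreover $\tau_n(\kappa)\to0$ for each $n$. Given $n$ and $\delta>0$, choose $\kappa$ so large that $\tau_n(\kappa)\le\delta$ and $\theta(\kappa)\sup_{t\ge T}A\le c_n$. Then condition (ii) holds for every $t_1\ge T+\delta$. Thus $U$ is bounded in every $H^n$ on $[T+\delta,\infty)$, and it is smooth there. This proves (1).

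In the setting of (3), where $\beta>\frac12$ if $h>0$, we have
\[
\theta(\kappa)\kappa^{1+\frac d2}\cE_0^{\frac12}\le C\Big[\Big(\frac{\cE_0}{\nu^2}\kappa^{d+2-4\alpha}\Big)^{\frac12}+\Big(\frac{\cE_0}{\eta^2}\kappa^{d+2-4\beta}\Big)^{\frac12}+\Big(\frac{h^2\cE_0}{\eta^2}\kappa^{d+4-4\beta}\Big)^{\frac12}\Big].
\]
All three exponents of $\kappa$ are positive. Take $\kappa=c\kappa_0$ with $c=c(\alpha,\beta)$ small. Since $\varepsilon\le2\cE_0$, condition (i) holds with $n=3$ for every $t_1\ge\tau_3(\kappa)$. So \eqref{Abound} holds with $T=\tau_3(\kappa)$, and we may take $T_0=2T$. Finally, $\ell(r)\ge\ell(\kappa)(r/\kappa)^{2\min\{\alpha,\beta\}}$ for $r\ge\kappa$, which gives $T\le C/\ell(\kappa)\le C(\alpha,\beta)/\ell(\kappa_0)$.
\end{proof}

\begin{remark}\label{rem:log}\upshape
Let $d=2$, $b(r)=\eta r^2$ and $a(r)=\log^q(1+r)$. If $q>1$, then \eqref{Osgood} holds and Theorem \ref{thm:general}(1) applies. If $0<q\le1$, take $B=0$ and $u=(0,0,f)$, where
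\[
\wh f(t,\xi)=e^{-ta(|\xi|)}(1+|\xi|)^{-2}.
\]
All nonlinear terms vanish, so this is a Leray-Hopf weak solution, and it satisfies the energy equality. For large $|\xi|$ we have $\wh f\ge(1+|\xi|)^{-2-t}$. Hence $u(t)\notin H^k$ for $k\ge t+1$, and the solution is never smooth.
\end{remark}

\begin{remark}\label{rem:torus}\upshape
The proofs of Propositions \ref{prop:weighted} and \ref{prop:criterion} and of Theorem \ref{thm:general} hold on $\mathbb T^d$, with sums in place of integrals. The function $G$ is still right-continuous. The estimate \eqref{GY} remains valid because, for every $\kappa>0$,
\[
\#\{\xi\in\mathbb Z^d:0<|\xi|\le2\kappa\}\le C\kappa^d,\qquad\sum_{|\xi|>2\kappa}|\xi|^2(\kappa/|\xi|)^6\le C\kappa^{d+2}.
\]
\end{remark}

\section{Decoupled decay rates}\label{sec:decay}

In this section $d=3$, $U$ is as in Theorem \ref{thm:main}, and constants may depend on $U$ and the coefficients. For $\lambda\ge0$, we write $f\in\cR(\lambda)$ if $f\in L^\infty(0,\infty;L^2)$ and
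\[
\|\nabla^kf(t)\|_{L^2}\le C_k(1+t)^{-\frac k2-\lambda}\qquad\text{for all }t\ge T_0\text{ and }k\ge0 .
\]
Theorem \ref{thm:main} shows that $u,B\in\cR(0)$. In particular, it suffices to verify any further estimate of this kind for large $t$. The semigroup property gives $u_L\in\cR(\gamma_1)$ and $B_L\in\cR(\gamma_2)$. We shall also use the elementary bounds
\begin{equation}\label{Phi}
\Phi_{\lambda'}\le C\Phi_\lambda\quad(\lambda'\ge\lambda),\qquad\Phi_\lambda(t)\le C(1+t)^{-\min\{\lambda+\frac18,\frac54\}} .
\end{equation}

\begin{lemma}\label{lem:duhamel}
If $u\in\cR(\lambda_1)$ and $B\in\cR(\lambda_2)$, then for $k\ge0$ and $t\ge\max\{1,2T_0\}$,
\[
\|\nabla^k(u-u_L)(t)\|_{L^2}\le C_kt^{-\frac k2}\big(\Phi_{2\lambda_1}(t)+\Phi_{2\lambda_2}(t)\big),\qquad\|\nabla^k(B-B_L)(t)\|_{L^2}\le C_kt^{-\frac k2}\Phi_{\lambda_2}(t).
\]
\end{lemma}

\begin{proof}
By \eqref{Duhamel} and \eqref{N}, the components of $U-(u_L,B_L)$ are sums of terms
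\[
\int_0^te^{c(t-s)\Delta}Q(D)(fg)(s)\,ds .
\]
Here $c\in\{\nu,\eta\}$, $|Q(\xi)|\le C|\xi|^j$ with $j\in\{1,2\}$, and $f,g$ are components of $U$. Suppose that $f\in\cR(\lambda)$ and $g\in\cR(\lambda')$. We estimate $k$ derivatives of such a term in $L^2$.

By the $L^1$--$L^2$ bound for the heat flow, the interval $[0,t/2]$ contributes at most
\[
Ct^{-\frac34-\frac{k+j}2}\int_0^t(1+s)^{-\lambda-\lambda'}\,ds\le Ct^{-\frac k2}\Phi_{\lambda+\lambda'}(t).
\]
On $[t/2,t]$ we use the Leibniz rule and the inequality $\|v\|_{L^\infty}\le C\|v\|_{L^2}^{1/4}\|\nabla^2v\|_{L^2}^{3/4}$. This interval contributes at most
\[
C\int_{t/2}^t\|\nabla^{k+j}(fg)\|_{L^2}\,ds\le Ct^{\frac14-\frac{k+j}2-\lambda-\lambda'}\le Ct^{-\frac k2}\Phi_{\lambda+\lambda'}(t).
\]
The velocity equation contains only $u\otimes u$ and $B\otimes B$. Every product in the magnetic equation has one factor $B$ and another factor in $\cR(0)$. The lemma follows.
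\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}\mbox{}

\smallskip
\noindent$\bullet$ (\textbf{Part 1}: The magnetic field) By Lemma \ref{lem:duhamel} and \eqref{Phi}, $B\in\cR(\lambda)$ implies $B\in\cR(\min\{\gamma_2,\lambda+\frac18\})$. Starting from $\lambda=0$, we reach $B\in\cR(\gamma_2)$ in finitely many steps. One more application of the lemma gives
\begin{equation}\label{Bdiff}
\|(B-B_L)(t)\|_{L^2}\le C\Phi_{\gamma_2}(t).
\end{equation}
The right side is $o(t^{-\gamma_2})$ if $\gamma_2<\frac54$. This proves (1).

\medskip
\noindent$\bullet$ (\textbf{Part 2}: The velocity) Let $\lambda_*:=\min\{\gamma_1,2\gamma_2+\frac14,1\}$, so that $(1+t)^{-\gamma_1}+\Phi_{2\gamma_2}(t)\le C(1+t)^{-\lambda_*}$. By Part 1, Lemma \ref{lem:duhamel} and \eqref{Phi}, $u\in\cR(\lambda)$ implies $u\in\cR(\min\{\lambda_*,\lambda+\frac18\})$. Hence $u\in\cR(\lambda_*)$. Applying the lemma once more, we get for large $t$
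\[
\|\nabla^ku(t)\|_{L^2}\le C_kt^{-\frac k2}\big((1+t)^{-\gamma_1}+\Phi_{2\gamma_2}(t)+\Phi_{2\lambda_*}(t)\big).
\]
If $\lambda_*=\gamma_1$ or $\lambda_*=1$, the last term is at most $C(1+t)^{-\gamma_1}$. If $\lambda_*=2\gamma_2+\frac14$, it is at most $C\Phi_{2\gamma_2}(t)$. This proves (2).

\medskip
\noindent$\bullet$ (\textbf{Part 3}: The lower bound) Write $\gamma=\gamma_2\in(0,\frac12]$, and take
\[
u_0=0,\qquad\wh B_0(\xi)=i(\xi_2,-\xi_1,0)\,|\xi|^{2\gamma-\frac52}e^{-|\xi|^2}.
\]
Then $B_0$ is real and belongs to $L^2_\sigma$. With $\sigma=1+\eta s$, we have $B_L(s,x)=\sigma^{-\gamma-\frac34}B_0(x/\sqrt\sigma)$. Thus the hypotheses hold with $\gamma_1=\frac54$, and
\[
\wh{B_L\otimes B_L}(s,\xi)=\sigma^{-2\gamma}F(\sqrt\sigma\,\xi),\qquad F:=\wh{B_0\otimes B_0}.
\]
The function $F$ is continuous. By symmetry, $F(0)=c_0\operatorname{diag}(1,1,0)$ with $c_0>0$. Part 2 and \eqref{Bdiff} give
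\[
\|u\otimes u\|_{L^1}+\|B\otimes B-B_L\otimes B_L\|_{L^1}\le C(1+s)^{-2\gamma-\frac14}.
\]
Since $\gamma\le\frac12$, the quantity $S(t):=\int_0^t(1+\eta s)^{-2\gamma}\,ds$ tends to infinity. Hence \eqref{Duhamel} yields, uniformly in $\xi$ as $t\to\infty$,
\[
\wh u(t,\xi)=i\,\mathbb P(\xi)\int_0^te^{-\nu(t-s)|\xi|^2}\sigma^{-2\gamma}F(\sqrt\sigma\,\xi)\,\xi\,ds+|\xi|\,o(S(t)).
\]
On the cone $\Gamma:=\{|\xi|/4\le|\xi_3|\le|\xi|/2\}$ we have
\[
|\mathbb P(\xi)F(0)\xi|=c_0\,|\xi_3|\,(\xi_1^2+\xi_2^2)^{1/2}/|\xi|\ge c|\xi| .
\]
If $t\ge1$ and $|\xi|\le\delta t^{-1/2}$ with $\delta$ small, then $e^{-\nu(t-s)|\xi|^2}F(\sqrt\sigma\,\xi)$ is within $c/2$ of $F(0)$ for all $s\in[0,t]$. Therefore, for large $t$, we have $|\wh u(t,\xi)|\ge\frac c4|\xi|S(t)$ on $\Gamma\cap\{|\xi|\le\delta t^{-1/2}\}$. Integrating over this set gives
\[
\|u(t)\|_{L^2}\ge c't^{-\frac54}S(t)\ge c''\Phi_{2\gamma}(t).
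\]
This proves (3). \qed

\appendix

\section{Weak formulation and Friedrichs solutions}\label{sec:app}

Products of $L^2$ functions lie in $L^1$, so the nonlinearity \eqref{N} satisfies
\[
|\wh{\cN(U)}(\xi)|\le C(|\xi|+h|\xi|^2)\|U\|_{L^2}^2 .
\]
Let $U\in L^\infty(0,\infty;L^2_\sigma)$ be a distributional solution. Since $a$ and $b$ grow at most polynomially, $\pa_tU=-\cL U-\cN(U)$ belongs to $L^\infty(0,\infty;H^{-k_0})$ for some $k_0$. After modification on a null set of times, $U$ is therefore Lipschitz with values in $H^{-k_0}$ and weakly continuous in $L^2$. Inequality \eqref{energy} is preserved, by lower semicontinuity. We use three consequences.
\begin{enumerate}
\item Let $P_R$ be the Fourier projection onto $|\xi|\le R$. Then $P_RU$ is Lipschitz on $[0,\infty)$ with values in $L^2$, and $\pa_tP_RU=-\cL P_RU-P_R\cN(U)$ at almost every time.
\item Solving this linear equation for each $R$ gives, for every $t\ge0$,
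\begin{equation}\label{Duhamel}
U(t)=e^{-t\cL}U_0-\int_0^te^{-(t-s)\cL}\cN(U(s))\,ds .
\end{equation}
\item If $U$ is bounded in $H^n$ on $[T,\infty)$, then by interpolation it is continuous there with values in $H^{n-1}$. If this holds for every $n$, then repeated differentiation of the equation shows that $U$ is smooth on $[T,\infty)$.
\end{enumerate}

The Friedrichs approximation $U^N$ is the solution of
\[
\pa_tU^N+\cL U^N+P_N\cN(U^N)=0,\qquad U^N(0)=P_NU_0 .
\]
This is an ordinary differential equation in $P_NL^2_\sigma$ with a locally Lipschitz right side. Since $\langle\cN(U^N),U^N\rangle=0$, the solution is global and satisfies \eqref{energy} with equality for all $s\le t$. Its initial energy is at most $\cE_0$.

For the system \eqref{HMHD}, the family $U^N$ is bounded in $L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^1)$ and uniformly Lipschitz in $H^{-4}$. By the Arzel\`a-Ascoli and Aubin-Lions theorems, a subsequence converges weakly in $L^2$ at every time and strongly in $L^2_{\rm loc}([0,\infty)\times\R^d)$. This suffices to pass to the limit in \eqref{N}, and in \eqref{energy} with $s=0$. The limits obtained in this way are the Friedrichs solutions of Section \ref{sec:intro}.

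\begin{thebibliography}{99}

\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu, \emph{Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system}, Kinet. Relat. Models 4 (2011), 901--918.

\bibitem{CDL} D. Chae, P. Degond and J.-G. Liu, \emph{Well-posedness for Hall-magnetohydrodynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.

\bibitem{CL} D. Chae and J. Lee, \emph{On the blow-up criterion and small data global existence for the Hall-magnetohydrodynamics}, J. Differential Equations 256 (2014), 3835--3858.

\bibitem{CS} D. Chae and M. Schonbek, \emph{On the temporal decay for the Hall-magnetohydrodynamic equations}, arXiv:1302.4601.

\bibitem{CWW} D. Chae, R. Wan and J. Wu, \emph{Local well-posedness for the Hall-MHD equations with fractional magnetic diffusion}, J. Math. Fluid Mech. 17 (2015), 627--638.

\bibitem{CW} D. Chae and J. Wolf, \emph{On partial regularity for the 3D non-stationary Hall magnetohydrodynamics equations on the plane}, arXiv:1502.03474.

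\bibitem{ChS} A. Cheskidov and R. Shvydkoy, \emph{A unified approach to regularity problems for the 3D Navier-Stokes and Euler equations: the use of Kolmogorov's dissipation range}, arXiv:1102.1944.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{CH} M. Colombo and S. Haffter, \emph{Global regularity for the hyperdissipative Navier-Stokes equation below the critical order}, arXiv:1911.02600.

\bibitem{DT} R. Danchin and J. Tan, \emph{The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces}, Commun. Contemp. Math. 24 (2022).

\bibitem{DR} L. De Rosa, \emph{Infinitely many Leray-Hopf solutions for the fractional Navier-Stokes equations}, arXiv:1801.10235.

\bibitem{FT} C. Foias and R. Temam, \emph{Gevrey class regularity for the solutions of the Navier-Stokes equations}, J. Funct. Anal. 87 (1989), 359--369.

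\bibitem{JO} I.-J. Jeong and S.-J. Oh, \emph{On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions}, Ann. PDE 8 (2022).

\bibitem{JW} Q. Jiu and Y. Wang, \emph{On possible time singular points and eventual regularity of weak solutions to the fractional Navier-Stokes equations}, arXiv:1401.0388.

\bibitem{JS} J. Jung and J. Shin, \emph{Eventual regularity and asymptotic behavior of Leray-Hopf weak solutions for the Hall-MHD system}, arXiv:2606.03542.

\bibitem{Kis} A. Kiselev, \emph{Nonlocal maximum principles for active scalars}, Adv. Math. 227 (2011), 1806--1826.

\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem{Sch} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. 88 (1985), 209--222.

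\bibitem{Sil} L. Silvestre, \emph{Eventual regularization for the slightly supercritical quasi-geostrophic equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 693--704.

\bibitem{Weng} S. Weng, \emph{On analyticity and temporal decay rates of solutions to the viscous resistive Hall-MHD system}, arXiv:1412.8239.

\bibitem{Wie} M. Wiegner, \emph{Decay results for weak solutions of the Navier-Stokes equations on $\R^n$}, J. London Math. Soc. (2) 35 (1987), 303--313.

\end{thebibliography}

\end{document}
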